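\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{The exact order of convergence of the integrable semi-discrete Degasperis--Procesi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately the integrable semi-discrete Degasperis--Procesi equation of Feng, Maruno and Ohta approximates the original equation. For any initial momentum that is a uniformly locally finite measure, of arbitrary size and sign, we give an explicit initial mesh for which the error is $O(h^2)$ uniformly, and $O(h^4)$ in $W^{-2,\infty}$ and at the end points of all cells. These estimates hold until the wave breaks. Order four is then shown to be a barrier. For every non-constant smooth periodic solution and every $\sigma\le1$, the smallest $H^\sigma$ error of a bounded lattice solution with $N$ ordered nodes is exactly of order $N^{-\min(2-\sigma,4)}$. If the mesh is allowed to fold back, the same lattice equation attains any prescribed order.
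\end{abstract}

\section{Introduction}

The subject of this paper is the accuracy of an integrable discretization of the Degasperis--Procesi (DP) equation \cite{DP,DHH}
\begin{equation}\label{DP}
m_t+3mu_x+m_xu=0,\qquad m=u-u_{xx}-a .
\end{equation}
Like the Camassa--Holm (CH) equation, it has smooth multi-soliton solutions for $a\ne0$ \cite{Matsuno} and multi-peakon solutions for $a=0$ \cite{DHH,LS}. It also has solutions whose slope blows up in finite time \cite{ELY}.

Using Hirota's method, Feng, Maruno and Ohta \cite{FMO} constructed a semi-discrete DP equation on a moving mesh, together with its pfaffian soliton solutions. They checked that the equation and the solitons have the correct continuous limit, and proposed its use as a numerical scheme as a further problem. The CH equation had been treated earlier in the same spirit \cite{OMF,FMO10}, and full discretizations have recently been found for the CH and multi-component short pulse equations \cite{TMO,Hori}. These works supply lattice equations and exact solutions. We know of no error estimate for the equation of \cite{FMO} with general data.

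A separate line of research concerns particle methods, in which the momentum is replaced by a sum of point masses. For non-negative measures, convergence was proved by Holden and Raynaud \cite{HR} for the CH equation. For a family containing both equations it was proved by Chertock, Liu and Pendleton \cite{CLP}, and with regularized particles by Duan and Liu \cite{DL14}. The closest results with a rate are those of Camassa, Huang and Lee \cite{CHL} and Duan and Liu \cite{DL16}. To our knowledge, the available rates require classical solutions and do not exceed order two.

Our aim is to find the true order of the semi-discrete DP equation. After identifying it with the DP particle system, we prove three results.
\begin{enumerate}
\item It converges with order four, without smoothness, decay or sign assumptions on the momentum (Theorem \ref{th:four}).
\item No choice of ordered meshes and masses with bounded profiles gives a higher order, even in the sense of distributions (Theorem \ref{th:barrier}). This determines the optimal rate in every $H^\sigma$ with $\sigma\le1$ (Theorem \ref{th:rate}).
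\item With some negative mesh intervals, every order is attained (Theorem \ref{th:fold}).
\end{enumerate}
Only the initial data are chosen. The lattice equation is never modified, so its integrability is untouched.

Several ingredients come from elsewhere. The operator $(4-\partial_x^2)^{-1}$ occurs in a conserved quantity of \cite{DHH} and in the estimates of \cite{CK}. Superconvergence in negative norms is classical for finite elements \cite{BS}. The lower bound uses a defect measure, in the manner of \cite{DM}. The contrast between the second and third results is analogous to the barrier for splitting methods with positive steps \cite{Sheng,Suzuki} and its removal by negative steps \cite{Yoshida}. The matching of iterated integrals is borrowed from \cite{LV}.

Section 2 reviews the semi-discrete equation and puts it in a common form with (\ref{DP}). Section 3 contains two comparison lemmas, from which the convergence theorems are derived in section 4. Section 5 lists some remaining questions, and one proof is deferred to the appendix.

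\section{Review of the semi-discrete Degasperis--Procesi equation and its Lagrangian form}

Put $v(x,t)=u(x+at,t)-a$ and $G(x)=\frac12e^{-|x|}$. In these variables $m=v-v_{xx}$, $v=G*m$, and (\ref{DP}) becomes
\begin{equation}\label{DPv}
v_t+vv_x+\tfrac32G_x*v^2=0 .
\end{equation}
A \emph{solution on $[0,T]$} is a bounded Lipschitz function on $\R\times[0,T]$ satisfying (\ref{DPv}) almost everywhere. The difference $w$ and the mean $\bar v$ of two solutions obey
\begin{equation}\label{diff}
w_t+\bar vw_x+\bar v_xw+3G_x*(\bar vw)=0 .
\end{equation}
Integration along the characteristics of $\bar v$ gives $\|w(t)\|_\infty\le e^{C|t-t'|}\|w(t')\|_\infty$. Solutions are therefore unique in both directions of time.

The initial momentum $m_0$ is taken from the class $\cM$ of real Radon measures with
\[
\|m\|=\sup_x|m|([x,x+1])<\infty .
\]
This class contains periodic data, multi-peakons, and smooth multi-solitons on a non-zero background.

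With $\Delta u_l=(u_{l+1}-u_l)/\delta_l$ and $Mf_l=(f_l+f_{l-1})/2$, the equation of \cite{FMO} reads
\begin{equation}\label{sd}
\begin{aligned}
\dot m_l&=m_l\Big[-2M\Delta u_l-\frac{M(\delta_l\Delta u_l)}{M\delta_l}
+\frac{M(\delta_l^2(u_{l+1}-u_l))}{4M\delta_l}\\
&\qquad\quad+\frac{\delta_l(Mu_{l+1}-a)-\delta_{l-1}(Mu_l-a)}{2}\Big],\\
\dot\delta_l&=\Big(1-\frac{\delta_l^2}{4}\Big)(u_{l+1}-u_l),\\
m_l&=-\frac{\Delta u_l-\Delta u_{l-1}}{M\delta_l}+\frac{M(\delta_lMu_{l+1})}{M\delta_l}-a .
\end{aligned}
\end{equation}
The last line is the definition used in the derivation in \cite{FMO}. The theorem there prints $Mu_l$ in place of $Mu_{l+1}$.

Assume $0<|\delta_l|<2$, and introduce $v_l=u_l-a$, $\mu_l=m_lM\delta_l$ and
\[
W_l^+=\Delta v_l-\tfrac12\delta_lMv_{l+1},\qquad
W_l^-=\Delta v_{l-1}+\tfrac12\delta_{l-1}Mv_l .
\]
Define the nodes $x_l$ by $\dot x_0=v_0$ and
\begin{equation}\label{tanh}
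\delta_l=2\tanh\frac{x_{l+1}-x_l}{2}.
\end{equation}
By the second equation of (\ref{sd}), the second and third terms in the bracket add up to $-\frac{d}{dt}\ln|M\delta_l|$. The remaining terms add up to $-W_l^+-W_l^-$. Hence (\ref{sd}) is equivalent to
\begin{equation}\label{lat}
\dot x_l=v_l,\qquad \dot\mu_l=-(W_l^++W_l^-)\mu_l,\qquad \mu_l=W_l^--W_l^+ .
\end{equation}
We use this form, which remains meaningful when $M\delta_l=0$, and call its solutions \emph{lattice solutions}. The mesh is \emph{ordered} if all $\delta_l>0$, and \emph{folded} otherwise. The \emph{profile} of a lattice solution is
\begin{equation}\label{profile}
\tfrac12\sum_l\mu_l(t)\,e^{-|x-x_l(t)|}.
\end{equation}

By (\ref{tanh}), the solution of $V''=V$ with $V(x_l)=v_l$ and $V(x_{l+1})=v_{l+1}$ has slope $W_l^+$ at $x_l$ and slope $W_{l+1}^-$ at $x_{l+1}$. On an ordered mesh, therefore, the profile interpolates the $v_l$, and (\ref{lat}) is the peakon system of \cite{DHH,LS}.

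We next describe (\ref{DPv}) and (\ref{lat}) by a single system. For ordered particles such Lagrangian systems are well known \cite{CHL,DL16}. A Lipschitz path $\gamma=(y,P):\R\to\R^2$ is \emph{admissible} with constant $K$ if
\[
|y'|+|P'|\le K,\qquad y(\xi)-y(\eta)\ge(\xi-\eta)/K-K\quad(\xi\ge\eta).
\]
For functions $X,S$ of $\xi$ with $X-y$ and $S$ bounded, set
\begin{equation}\label{AB}
\begin{aligned}
A(\xi)&=\int_{-\infty}^\xi e^{X(\eta)-X(\xi)-2S(\eta)}\,dP(\eta),\\
B(\xi)&=\int_\xi^\infty e^{X(\xi)-X(\eta)-2S(\eta)}\,dP(\eta),
\end{aligned}
\end{equation}
and consider
\begin{equation}\label{lag}
X_t=V:=\frac{A+B}2,\qquad S_t=W:=\frac{B-A}2,\qquad (X,S)|_{t=0}=(y,0).
\end{equation}
Let $m(t)$ be the image of the measure $e^{-2S}dP$ under $X(\cdot,t)$. Two kinds of paths will be needed.
\begin{itemize}
\item The \emph{graph} of $m_0\in\cM$. Here $y$ is the generalized inverse of $x+\int_0^xd|m_0|$, and $P'=(1-y')\,\theta(y)$ with $\theta=dm_0/d|m_0|$. Thus $y'\ge0$, $y'+|P'|=1$ and $m(0)=m_0$. The path is admissible, with a constant depending only on $\|m_0\|$.
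\item A \emph{staircase}, that is, an admissible path made of a locally finite sequence of horizontal and vertical segments. The run of vertical segments between two successive horizontal ones, which may be a single point, is a \emph{node}.
\end{itemize}

\begin{lemma}\label{lem:lag}
The right-hand side of \eqref{lag} is bounded and Lipschitz, in the supremum norm, on each bounded set of $(X-y,S)$. The constants depend only on $K$ and the set. The unique solution exists as long as $V,W$ stay bounded, and its differentials in $\xi$ satisfy
\begin{equation}\label{dxi}
dX=e^S\,dy,\qquad dV=W\,dX,\qquad dW=V\,dX-e^{-2S}\,dP .
\end{equation}

(i) If $y'\ge0$, then $v=G*m(t)$ solves \eqref{DPv}, $v(X,t)=V$, and
\begin{equation}\label{ric}
W_t=-W^2+\tfrac32V^2-\tfrac32(G*v^2)(X).
\end{equation}
Every solution on $[0,T]$ with $m_0\in\cM$ arises in this way from the graph of $m_0$.

(ii) For a staircase, let $x_l,v_l$ be the values of $X,V$ on the $l$-th node, and let $\mu_l=\int e^{-2S}dP$ over that node. These form a lattice solution with profile $G*m(t)$, and each $\delta_l$ keeps its sign. Every periodic lattice solution with an ordered mesh arises in this way.
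\end{lemma}

The proof is given in Appendix A.

\section{Two comparison lemmas}

The first lemma shows that the DP flow is Lipschitz continuous in $W^{-2,\infty}$, normed by $\|(4-\partial_x^2)^{-1}w\|_\infty$. It also shows that high accuracy at a point is carried along characteristics.

\begin{lemma}\label{lem:euler}
Let $v,\tilde v$ be solutions on $[0,T]$ whose momenta satisfy $\|m(t)\|,\|\tilde m(t)\|\le R$. Put $w=\tilde v-v$ and $Q=(4-\partial_x^2)^{-1}w$. There is $C=C(R,T)$ such that
\begin{equation}\label{stab}
\|w(t)\|_\infty\le C\|w(0)\|_\infty,\qquad \|Q(t)\|_\infty\le C\|Q(0)\|_\infty .
\end{equation}
If $\chi,\tilde\chi$ are the characteristics of $v,\tilde v$ issuing from a point $x_*$, then
\begin{equation}\label{point}
|\tilde\chi(t)-\chi(t)|+|w(\tilde\chi(t),t)|\le C\big(|w(x_*,0)|+|Q_x(x_*,0)|+\|Q(0)\|_\infty\big).
\end{equation}
\end{lemma}

\begin{proof}
Both solutions and their slopes are bounded by a multiple of $R$, so the first estimate follows from (\ref{diff}).

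Put $\Pi=G*(\bar vw)$ and $\bar m=\bar v-\bar v_{xx}$. Since $f+3G*f=(4-\partial_x^2)G*f$, equation (\ref{diff}) says that $Q_t=-\Pi_x$. We claim that
\begin{equation}\label{Pi}
\Pi=\bar vQ+G*\big[(2\bar v+\bar m)Q\big]+2G_x*(\bar v_xQ).
\end{equation}
Both sides are bounded, and $1-\partial_x^2$ maps the right-hand side to
\[
(\bar vQ-\bar v_{xx}Q-2\bar v_xQ_x-\bar vQ_{xx})+(2\bar v+\bar m)Q+2(\bar v_{xx}Q+\bar v_xQ_x)
=\bar v(4Q-Q_{xx})=\bar vw .
\]
This proves (\ref{Pi}). Differentiating it gives
\[
\Pi_x-\bar vQ_x=-\bar v_xQ+G_x*\big[(2\bar v+\bar m)Q\big]+2G*(\bar v_xQ).
\]
Consequently
\begin{equation}\label{Pib}
|\Pi|+|\Pi_x-\bar vQ_x|\le C\|Q\|_\infty .
\end{equation}

Let $D=\partial_t+\bar v\partial_x$. Using $\Pi_{xx}=\Pi-\bar vw$ and $Q_{xx}=4Q-w$, we find
\[
DQ=-(\Pi_x-\bar vQ_x),\qquad DQ_x=4\bar vQ-\Pi,\qquad Dw=-\bar v_xw-3\Pi_x .
\]
By (\ref{Pib}),
\[
|DQ|+|DQ_x|\le C\|Q\|_\infty,\qquad |Dw|\le C(|w|+|Q_x|+\|Q\|_\infty).
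\]
The functions $Q,Q_x,w$ are Lipschitz and the flow of $\bar v$ is bi-Lipschitz. These inequalities can therefore be integrated along almost every characteristic of $\bar v$, and by continuity along every one. Gronwall's inequality gives the second estimate in (\ref{stab}).

Let $\bar\chi$ be the characteristic of $\bar v$ from $x_*$. The same inequalities bound first $|Q_x(\bar\chi,t)|$ and then $|w(\bar\chi,t)|$ by the right-hand side of (\ref{point}). Finally,
\[
|\dot\chi-\dot{\bar\chi}|\le C|\chi-\bar\chi|+\tfrac12|w(\bar\chi,t)|,
\]
and likewise for $\tilde\chi$. Since $w$ is Lipschitz, (\ref{point}) follows.
\end{proof}

The second lemma applies to folded meshes as well. Call the intervals $[nh,(n+1)h]$ of the $\xi$-axis \emph{cells}. With $\gamma^1=y$ and $\gamma^2=P$, the iterated integrals of order $k$ over a cell are
\[
\int_{nh<\eta_1<\dots<\eta_k<(n+1)h}d\gamma^{i_1}(\eta_1)\cdots d\gamma^{i_k}(\eta_k),\qquad i_1,\dots,i_k\in\{1,2\}.
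\]

\begin{lemma}\label{lem:path}
Let $v$ be a solution on $[0,T]$ with $m_0\in\cM$, let $\gamma$ be the graph of $m_0$, and fix $p,K\ge1$. There are $h_0,C>0$ with the following property.

Let $h\le h_0$. Let $\tilde\gamma=(\tilde y,\tilde P)$ satisfy $|\tilde y'|+|\tilde P'|\le K$ and $\tilde\gamma(0)=\gamma(0)$, and have the same iterated integrals of orders $\le p$ as $\gamma$ over each cell. Then the solution of \eqref{lag} for $\tilde\gamma$ exists on $[0,T]$, $\|\tilde m(t)\|\le C$, and
\begin{equation}\label{ends}
|\tilde X-X|+|\tilde V-V|\le Ch^p\qquad\text{at all points }\xi=nh .
\end{equation}
Moreover, for smooth $\phi$ supported in an interval of length one,
\begin{equation}\label{weak}
\Big|\int\phi\,d\big(\tilde m(t)-m(t)\big)\Big|\le Ch^p\|\phi\|_{C^p}.
\end{equation}
\end{lemma}

\begin{proof}
The two paths agree at the points $nh$, so $\tilde\gamma$ is admissible with a constant independent of $h\le1$.

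Regard $Y(\xi)=(V(\xi,\cdot),W(\xi,\cdot))$ as an element of the Banach space $C([0,T])^2$. With $S=\int_0^tW$, the relations (\ref{dxi}) become an ordinary differential equation driven by the path:
\begin{equation}\label{ctrl}
dY=F_1(Y)\,dy+F_2(Y)\,dP,\qquad F_1=(We^S,Ve^S),\quad F_2=(0,-e^{-2S}).
\end{equation}
The fields $F_1,F_2$ and all their derivatives are bounded on bounded sets.

On each cell let $\hat Y=(\hat V,\hat W)$ solve (\ref{ctrl}) driven by $\tilde\gamma$, with the value $Y(nh)$ at the left end. For small $h$ it exists and is uniformly bounded. Iterating the integral form of (\ref{ctrl}) expresses the increment over a cell as
\[
\sum_{k=1}^p\ \sum_{i_1,\dots,i_k}(F_{i_1}\cdots F_{i_k}\,\mathrm{id})(Y(nh))\int d\gamma^{i_1}\cdots d\gamma^{i_k}+O(h^{p+1}),
\]
where the fields act as derivations. The sum is the same for both paths. Hence $\hat Y$ has jumps of size $O(h^{p+1})$ at the points $nh$.

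Put $\hat X=\tilde y+\int_0^t\hat V$ and $\hat S=\int_0^t\hat W$. Inside a cell,
\[
d\hat X=\Big(1+\int_0^t\hat We^{\hat S}\Big)d\tilde y=e^{\hat S}d\tilde y,
\]
and therefore
\[
d\big[e^{\pm\hat X}(\hat V\mp\hat W)\big]=\pm e^{\pm\hat X-2\hat S}\,d\tilde P .
\]
Integrate these two identities from $\mp\infty$. The jump at $nh$ contributes $O(h^{p+1}e^{-c|\xi-nh|})$ to $\hat V\mp\hat W$ at $\xi$, and the sum over $n$ is $O(h^p)$. Thus $\hat V-\hat W$ and $\hat V+\hat W$ agree, up to $O(h^p)$, with the integrals (\ref{AB}) formed from $\hat X,\hat S,\tilde P$.

In other words, $(\hat X,\hat S)$ has the correct initial value and satisfies (\ref{lag}) for $\tilde\gamma$ with a uniform residual $O(h^p)$. We apply Lemma \ref{lem:lag} and Gronwall's inequality in the unit neighbourhood of $(\hat X,\hat S)$. For small $h$ the exact solution cannot leave this neighbourhood, so it exists on $[0,T]$. Furthermore $\tilde X-\hat X$, $\tilde S-\hat S$ and $\tilde V-\hat V$ are $O(h^p)$. This bounds $\|\tilde m(t)\|$. It also proves (\ref{ends}), because $\hat X=X$ and $\hat V=V$ at $\xi=nh$.

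For (\ref{weak}), we may replace $\tilde X,\tilde S$ by $\hat X,\hat S$ in $\int\phi(\tilde X)e^{-2\tilde S}d\tilde P$ at a cost $O(h^p\|\phi\|_{C^1})$. For fixed $t$, append to (\ref{ctrl}) the two scalar equations $dX=e^Sdy$ and $dZ=\phi(X)e^{-2S}dP$. By the same expansion, the increments of $Z$ over a cell for the two paths differ by $O(h^{p+1}\|\phi\|_{C^p})$. Only $O(1/h)$ cells contribute.
\end{proof}

\section{Convergence of the semi-discrete Degasperis--Procesi equation}

We begin with the initial mesh, which is obtained from the three-point Lobatto rule of a measure. Let $\nu\ge0$ be a finite measure on $[\alpha,\beta]$. If it is carried by the end points, leave it unchanged. Otherwise put
\[
\omega(x)=(x-\alpha)(\beta-x),\qquad \zeta=\frac{\int x\,\omega\,d\nu}{\int\omega\,d\nu}\in(\alpha,\beta).
\]
Replace $\nu$ by atoms at $\alpha,\zeta,\beta$ whose masses are the $\nu$-integrals of the three quadratic Lagrange polynomials. This rule is exact for quadratics and for $(x-\zeta)\omega$, hence for all cubics. Applying it to $\omega$, $(x-\zeta)^2(\beta-x)$ and $(x-\zeta)^2(x-\alpha)$ shows that the masses are non-negative.

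Now let $(y,P)$ be the graph of $m_0$, and put $y_n=y(nh)$. The images under $y$ of the positive and negative parts of $dP$ on the $n$-th cell are two measures on $[y_n,y_{n+1}]$. Their masses and the length $y_{n+1}-y_n$ add up to $h$. Apply the rule to both, subtract the results, and sum over $n$. Coinciding nodes are merged, and every $y_n$ counts as a node even if its mass is zero. We call the resulting $x_l(0),\mu_l(0)$ the \emph{Lobatto data}.

There are at most three nodes per cell, and at most two if $m_0$ has one sign. If $m_0$ is $L$-periodic, we always take $h=\Lambda/n$ with $n\in\mathbb N$ and $\Lambda=L+|m_0|([0,L))$. The data are then periodic.

\begin{theorem}\label{th:four}
Let $v$ be a solution on $[0,T]$ with $m_0\in\cM$. There are $h_0,C>0$ such that, for $h\le h_0$, the lattice solution with the Lobatto data exists on $[0,T]$ and has an ordered mesh. Its profile $v_h$ satisfies, for $0\le t\le T$,
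\begin{equation}\label{main1}
\|v_h-v\|_\infty\le Ch^2,\qquad \|(4-\partial_x^2)^{-1}(v_h-v)\|_\infty\le Ch^4 .
\end{equation}
Every node that starts at one of the points $y_n$ satisfies
\begin{equation}\label{main2}
|x_l(t)-X(nh,t)|+|v_l(t)-v(x_l(t),t)|\le Ch^4 .
\end{equation}
If $m_0$ is periodic and of one sign, both solutions exist for all time. One may then take $h_0=1$, and $C$ depends only on $T$, the period and the mass per period.
\end{theorem}

\begin{proof}
The Lobatto data define a staircase with $\tilde y'\ge0$. It meets the graph of $m_0$ at the ends of the cells and has length at most $h$ in each cell. Lemma \ref{lem:path} with $p=K=1$ gives existence on $[0,T]$ and a uniform bound for the momentum. By Lemma \ref{lem:lag}, the mesh stays ordered and $v_h$ solves (\ref{DPv}). So Lemma \ref{lem:euler} applies, and it remains to estimate $w$ and $Q$ at $t=0$.

The initial error of the momentum is $\sum_n\nu_n$. Here $\nu_n$ is supported in $[y_n,y_{n+1}]$, has total variation at most $2h$, and annihilates cubics. Thus
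\[
w(0)=\sum_nG*\nu_n,\qquad Q(0)=\sum_n\Gamma*\nu_n,\qquad \Gamma=\tfrac16e^{-|x|}-\tfrac1{12}e^{-2|x|},
\]
where $\Gamma$ is the Green's function of $(1-\partial_x^2)(4-\partial_x^2)$. It is $C^2$ with a bounded third derivative.

Suppose that $x\notin(y_n,y_{n+1})$. Then $G(x-\cdot)$, $\Gamma(x-\cdot)$ and $\Gamma'(x-\cdot)$ are smooth on $[y_n,y_{n+1}]$. Subtracting their cubic Taylor polynomials gives
\[
|G*\nu_n(x)|+|\Gamma*\nu_n(x)|+|\Gamma'*\nu_n(x)|\le Ch^5e^{-|x-y_n|}.
\]
Admissibility gives $\sum_ne^{-|x-y_n|}\le C/h$, so these terms total $O(h^4)$.

At most one interval contains $x$ in its interior. For it, the Lipschitz bound for $G$ and the bound for $\Gamma'''$ give $|G*\nu_n(x)|\le Ch^2$ and $|\Gamma*\nu_n(x)|\le Ch^4$. No such interval exists when $x$ is one of the $y_n$. Hence
\[
\|w(0)\|_\infty\le Ch^2,\qquad \|Q(0)\|_\infty\le Ch^4,\qquad |w(y_n,0)|+|Q_x(y_n,0)|\le Ch^4 .
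\]
Now (\ref{stab}) and (\ref{point}) give (\ref{main1}) and (\ref{main2}).

If $m_0$ is periodic and of one sign, the Lobatto data have the same sign and the same mass per period. Then $A$ and $B$ have the same sign, so $|W|\le|V|$. The mass per period equals $\int_0^Lv\,dx$ and is conserved, so it bounds $|V|$ and $\|m(t)\|$ up to a factor depending on $L$. Both solutions are therefore global, and Lemma \ref{lem:euler} applies without Lemma \ref{lem:path}.
\end{proof}

\noindent{\bf Constant background:} For $m_0=\kappa$ the construction is Simpson's rule on intervals of length $d=h/(1+|\kappa|)$. The initial values $v_l$ at the end points and at the midpoints are, respectively,
\begin{align*}
\kappa\,\frac{d(\cosh\frac d2+2)}{6\sinh\frac d2}&=\kappa\Big(1+\frac{d^4}{2880}+\cdots\Big),\\
\kappa\,\frac{d(2\cosh\frac d2+1)}{6\sinh\frac d2}&=\kappa\Big(1+\frac{d^2}{24}+\cdots\Big).
\end{align*}
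So (\ref{main2}) does not extend to the interior nodes.

\medskip
Next we ask whether a better mesh could give a higher order in some weaker norm. At a single instant it can. For smooth periodic $m$, the trapezoidal rule with $N$ nodes has $H^\sigma$ error $O(N^{\sigma-2})$ for every $\sigma\le1$. The following theorem shows that the dynamics destroys any accuracy beyond order four. Write $\T=\R/L\mathbb Z$.

\begin{theorem}\label{th:barrier}
Let $v\in C^\infty(\T\times[0,T])$ be a non-constant solution. Let $\tilde v_j$ be the profiles of $L$-periodic lattice solutions on $[0,T]$, with ordered meshes and at most $N_j$ nodes per period. Assume $|\tilde v_j|\le R$ for all $j$. Then $N_j^4(\tilde v_j-v)$ does not converge to zero in the sense of distributions on $\T\times(0,T)$.
\end{theorem}

\begin{proof}
Put $w_j=\tilde v_j-v$ and suppose that $N_j^4w_j\to0$. By uniqueness, $v(\cdot,t)$ is non-constant for every $t$. So there are an interval $\Omega\subset\T$ and a compact interval $I\subset(0,T)$ of positive length with $|m|\ge\kappa>0$ on $\Omega\times I$.

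\emph{Step 1: a lower bound at fixed time.} Fix $t\in I$ and divide $\Omega$ into $2N_j$ equal intervals. At least $N_j$ of them have no node in their interior. Take a fixed non-negative bump function, and let $\phi$ be the sum of its rescaled copies on $N_j$ such intervals. Then
\[
\Big|\int w_j(\phi-\phi'')\,dx\Big|=\Big|\int m\phi\,dx\Big|\ge c,\qquad \|\phi\|_{H^k}\le C_kN_j^k\quad(k\ge0).
\]
Therefore
\begin{equation}\label{low}
\|w_j(t)\|_{H^\sigma}\ge c_\sigma N_j^{\sigma-2}\qquad(\sigma\le1,\ t\in I).
\end{equation}

\emph{Step 2: uniform convergence.} By (\ref{ric}), the function $W$ belonging to $\tilde v_j$ satisfies $|W_t+W^2|\le\frac32R^2$. Hence $W_t\le-W^2/2$ whenever $|W|\ge\sqrt3R$. Since $W$ does not blow up forward or backward within $[0,T]$,
\[
|W|\le\max\{\sqrt3R,\ 2/t,\ 2/(T-t)\}.
\]
Together with (\ref{DPv}), this makes the $\tilde v_j$ uniformly Lipschitz on $\T\times I$. As $w_j\to0$ in distributions, it follows that $w_j\to0$ uniformly there.

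\emph{Step 3: the defect measure.} The function $w=w_j$ satisfies
\begin{equation}\label{w1}
w_t+\big(vw+\tfrac12w^2\big)_x+3G_x*\big(vw+\tfrac12w^2\big)=0 .
\end{equation}
Multiplying by $2w$ gives
\begin{equation}\label{w2}
(w^2)_t+\big(vw^2+\tfrac23w^3\big)_x+v_xw^2=-6w\,G_x*\big(vw+\tfrac12w^2\big).
\end{equation}
Integrating (\ref{w2}) over $\T$ yields $\big|\frac d{dt}\|w_j\|_{L^2}^2\big|\le C\|w_j\|_{L^2}^2$. Let $\epsilon_j$ be the value of $\|w_j\|^2_{L^2}$ at the midpoint of $I$. Then
\begin{equation}\label{eps}
c\epsilon_j\le\|w_j(t)\|_{L^2}^2\le C\epsilon_j\quad(t\in I),\qquad \epsilon_j\ge cN_j^{-4},
\end{equation}
where the last inequality is (\ref{low}) with $\sigma=0$. In particular $w_j/\epsilon_j\to0$ in distributions.

Along a subsequence, $w_j^2/\epsilon_j$ converges weakly to a measure $\rho$ on $\T\times I$. Divide (\ref{w1}) by $\epsilon_j$ and pass to the limit in the interior of $I$. The terms linear in $w_j$ disappear because $v$ is smooth. What remains is
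\[
\rho_x+3G*\rho_x=0 .
\]
The Fourier multiplier $(4+k^2)/(1+k^2)$ never vanishes, so $\rho_x=0$. By (\ref{eps}), $\rho$ is then a bounded function $\rho(t)\ge c>0$.

\emph{Step 4: transport of the defect.} The functions $z_j=w_j/\sqrt{\epsilon_j}$ are bounded in $L^\infty(I;L^2)$. By (\ref{w1}), their time derivatives are bounded in $L^\infty(I;H^{-1})$. They tend to zero in distributions, so the Arzel\`a--Ascoli theorem gives $z_j\to0$ in $C(I;H^{-1})$. Hence $G_x*(vz_j)\to0$ in $C(I;L^2)$, and
\[
\epsilon_j^{-1}w_j\,G_x*(vw_j)\to0\quad\text{in }L^1(\T\times I).
\]
The cubic expressions $\epsilon_j^{-1}w_j^3$ and $\epsilon_j^{-1}w_j\,G_x*w_j^2$ also tend to zero in $L^1$, by Step 2 and (\ref{eps}). Dividing (\ref{w2}) by $\epsilon_j$, we obtain in the limit $\rho_t+(v\rho)_x+v_x\rho=0$, that is,
\[
\rho'(t)+2v_x(x,t)\rho(t)=0 .
\]
Integration over $\T$ gives $\rho'=0$. Since $\rho>0$, it follows that $v_x=0$ on $\T\times I$, which is a contradiction.
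\end{proof}

\begin{remark}
The bound $|\tilde v_j|\le R$ is no restriction if the masses of each lattice solution have one sign. In that case the conserved mean of $\tilde v_j$ controls its maximum, and the means converge if $\tilde v_j\to v$ in distributions. Constant solutions are true exceptions. Equal masses on a uniform mesh approximate them to $O(N^{\sigma-2})$ in $H^\sigma$ for all time and all $\sigma\le1$.
\end{remark}

The upper and lower bounds combine as follows. Fix $R>\|v\|_\infty$ and put
\[
e_\sigma(N)=\inf_{\tilde v}\ \sup_{0\le t\le T}\|\tilde v(t)-v(t)\|_{H^\sigma(\T)} .
\]
The infimum is over the profiles $|\tilde v|\le R$ of $L$-periodic lattice solutions on $[0,T]$ with an ordered mesh and at most $N$ nodes per period.

\begin{theorem}\label{th:rate}
For every non-constant smooth periodic solution and every $\sigma\le1$, there are $c,C>0$ such that, for all large $N$,
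\[
cN^{-\min(2-\sigma,\,4)}\le e_\sigma(N)\le CN^{-\min(2-\sigma,\,4)} .
\]
The Lobatto data attain this rate for all $\sigma\le1$ simultaneously.
\end{theorem}

\begin{proof}
Take the Lobatto data with $h=\Lambda/\lfloor N/3\rfloor$. Let $w=v_h-v$, and let $m_h$ be the momentum of $v_h$. By (\ref{main1}), $|v_h|\le R$ for large $N$, and
\[
\|w\|_{H^{-2}}\le Ch^4,\qquad \|w\|_{H^1}^2=\int_\T w\,d(m_h-m)\le Ch^2 .
\]
Interpolation gives the upper bound. For $\sigma\ge-2$ the lower bound is (\ref{low}), whose proof used only the number of nodes and the form of the profile. For $\sigma<-2$, the relation $\liminf N^4e_\sigma(N)=0$ would produce a sequence contradicting Theorem \ref{th:barrier}.
\end{proof}

Finally we drop the ordering. The lattice equation makes sense for either sign of $\delta_l$, and staircases may move to the left as well as to the right.

\begin{lemma}\label{lem:chow}
For each $p$ there is an integer $r$ with the following property. Every Lipschitz planar arc of length at most $h$ has the same iterated integrals of orders $\le p$ as some arc of length at most $rh$ made of at most $r$ horizontal and vertical segments.
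\end{lemma}

\begin{proof}
By scaling, take $h=1$. We use two standard facts \cite[chapter 7]{FV}, \cite[chapter 2]{Mont}. First, the collections of iterated integrals of orders $\le p$ form a connected nilpotent Lie group $\mathcal G$, closed in the truncated tensor algebra. Multiplication corresponds to concatenation and inversion to reversal. Second, the horizontal and vertical directions generate its Lie algebra. By the Chow--Rashevskii theorem, each element is thus represented by finitely many horizontal and vertical segments.

Let $\mathcal G_k$ consist of the elements represented by at most $k$ such segments of total length at most $k$. These sets are compact and symmetric, they cover $\mathcal G$, and $\mathcal G_j\mathcal G_k\subset\mathcal G_{j+k}$. By Baire's theorem some $\mathcal G_k$ has an interior point, so $\mathcal G_{2k}$ is a neighbourhood of the identity. Arcs of length at most one give a relatively compact subset of $\mathcal G$. It is covered by finitely many translates of $\mathcal G_{2k}$, and so lies in some $\mathcal G_r$.
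\end{proof}

\begin{theorem}\label{th:fold}
Let $p\ge1$ and let $v$ be a solution on $[0,T]$ with $m_0\in\cM$. For all small $h$ there is a lattice solution on $[0,T]$, with at most $r+1$ nodes per cell and with initial data depending only on $m_0,p,h$, such that
\[
|x_l(t)-X(nh,t)|+|v_l(t)-v(x_l(t),t)|\le Ch^p
\]
for the node at each cell end $\xi=nh$. If $m_0$ is periodic, so is the lattice solution, and its profile satisfies
\[
\sup_{0\le t\le T}\|v_h-v\|_{H^{-p}(\T)}\le Ch^p .
\]
If in addition $v$ is smooth and non-constant and $p\ge5$, the mesh is necessarily folded for all small $h$.
\end{theorem}

\begin{proof}
On each cell, replace the graph of $m_0$ by the arc of Lemma \ref{lem:chow}. In the periodic case, make the same choice on cells that differ by a period. This gives a staircase with $|\tilde y'|+|\tilde P'|\le r$, and each cell end lies on a node.

Lemmas \ref{lem:lag} and \ref{lem:path} give existence. The nodal estimate follows from (\ref{ends}), since $v$ is Lipschitz. In the periodic case, (\ref{weak}), a partition of unity and the embedding $H^{p+2}\subset C^p$ give $\|\tilde m-m\|_{H^{-p-2}}\le Ch^p$. This is the stated bound for $v_h-v$.

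The profiles are uniformly bounded, and there are $O(1/h)$ nodes per period. For $p\ge5$, a sequence of ordered meshes with $h\to0$ would therefore contradict Theorem \ref{th:barrier}.
\end{proof}

\section{Conclusion and further topics}

The continuous limit found in \cite{FMO} has been turned into a convergence theorem for arbitrary measure data, with a sharp rate. On an ordered mesh the semi-discrete DP equation is of order four. The obstruction to a higher order is the mean square of the oscillation between the nodes, which is at least of order $N^{-4}$ and acts as a pressure on the averaged flow. Folded meshes remove this obstruction.

Several questions are left open. Our constants grow with $T$, and integrability might give better bounds over long times. Nothing is claimed after wave breaking. Theorem \ref{th:barrier} concerns the profile and does not exclude a higher order at selected nodes. Lemma \ref{lem:chow} only guarantees that the polynomial equations for a folded cell are solvable, and short explicit solutions would be useful in computations.

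\appendix
\section*{Appendix A. Proof of Lemma \ref{lem:lag}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

If $X-y$ is bounded, admissibility gives $e^{X(\eta)-X(\xi)}\le Ce^{-(\xi-\eta)/K}$ for $\eta\le\xi$. This proves the boundedness and Lipschitz assertions. Picard's theorem in the space of bounded Borel functions then gives the solution and the continuation criterion.

For $|\xi-\eta|\le1$, formula (\ref{AB}) gives
\[
|A(\xi)-A(\eta)|+|B(\xi)-B(\eta)|\le C\big(|X(\xi)-X(\eta)|+|\xi-\eta|\big).
\]
By Gronwall's inequality, $X$ is Lipschitz in $\xi$, and hence so are $A$, $B$ and $S$. Differentiating (\ref{AB}),
\[
dA=-A\,dX+e^{-2S}dP,\qquad dB=B\,dX-e^{-2S}dP .
\]
These are the last two relations in (\ref{dxi}). It follows that $X_\xi=y'+\int_0^tWX_\xi$, so $X_\xi=e^Sy'$.

Next differentiate (\ref{AB}) in $t$ and substitute $e^{-2S}dP=V\,dX-dW$:
\begin{align*}
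A_t&=-VA+e^{-X}\int_{-\infty}^\xi e^{X}(V-2W)(V\,dX-dW),\\
B_t&=VB-e^{X}\int_\xi^\infty e^{-X}(V+2W)(V\,dX-dW).
\end{align*}
Because $dV=W\,dX$, we have
\[
e^{\pm X}(V\mp2W)(V\,dX-dW)=d\big[e^{\pm X}\big(\mp\tfrac12V^2-VW\pm W^2\big)\big]+\tfrac32e^{\pm X}V^2dX .
\]
With $A=V-W$ and $B=V+W$, this yields
\begin{equation}\label{ABt}
\begin{aligned}
A_t&=W^2-\tfrac32V^2+\tfrac32e^{-X}\int_{-\infty}^\xi e^XV^2\,dX,\\
B_t&=-W^2+\tfrac32V^2-\tfrac32e^{X}\int_\xi^\infty e^{-X}V^2\,dX .
\end{aligned}
\end{equation}

(i) If $y'\ge0$, then $X(\cdot,t)$ is non-decreasing and onto, so (\ref{AB}) gives $V=v(X,t)$ with $v=G*m(t)$. The bounds on $X-y$ and $S$ bound $\|m(t)\|$, so $v$ is bounded and Lipschitz in $x$. The sum of the equations (\ref{ABt}) gives $V_t=-\frac32(G_x*v^2)(X)$. Hence $v$ is also Lipschitz in $t$ and solves (\ref{DPv}). Their difference gives (\ref{ric}).

Conversely, take a solution on $[0,T]$ with $m_0\in\cM$. By uniqueness, it agrees with the solution built from the graph of $m_0$ as long as the latter exists. There $|V|\le\|v\|_\infty$, and $W$ lies between the two one-sided slopes of $v$ at $X$. So $V$ and $W$ stay bounded, and the solution of (\ref{lag}) extends to $[0,T]$.

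(ii) On a horizontal segment, $X$ is strictly monotone in the same direction as $y$, so $\delta_l$ keeps its sign. By (\ref{dxi}), $V''=V$ and $V'=W$ there, as functions of $X$. Hence $W$ equals $W_l^-$ on entering the $l$-th node and $W_l^+$ on leaving it.

On the node, $X$ and $V$ are constant and $e^{-2S}dP=-dW$. Therefore $\dot x_l=v_l$, $\mu_l=W_l^--W_l^+$, and
\[
\dot\mu_l=-2\int We^{-2S}dP=2\int W\,dW=-(W_l^++W_l^-)\mu_l ,
\]
which is (\ref{lat}).

Finally, for a periodic ordered mesh, $v_l$ and $W_l^\pm$ are the values and slopes of (\ref{profile}). Thus (\ref{lat}) is a smooth finite-dimensional system for $x_l,\mu_l$. Its solution coincides with the one built from the staircase of its initial data. The latter exists equally long, since $V$ and $W$ are bounded in terms of the masses. \qed

\end{document}
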